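\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{\bf Holographic bulk reconstruction to all orders\\ beyond (super)gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reconstruct the $\alpha'$ corrections to planar AdS$_{d+1}$ gravity, $d\ge3$, from the stress tensor correlators of the dual CFT, to all orders in $1/\lambda$. The bulk action may be any parity-even derivative expansion in the metric. We show that the correlators at separated points determine it uniquely up to field redefinitions and total derivatives, and that the $n$-point function fixes precisely the couplings with $n$ graviton legs. The corrections can be brought to Lovelock form if and only if, for every $n\ge3$, the total energy singularity of the $n$-point function has order at most $n(d+3)/2-d-2$. In that case every Lovelock coupling is given in closed form by one residue of one correlator, taken in polarizations for which all exchange diagrams drop out.
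\end{abstract}

\section{Introduction}

If a large $N$ CFT is to define gravity in AdS \cite{Maldacena}, it has to supply both the bulk fields and the action that governs them. For the fields we have the HKLL construction \cite{HKLL}, which represents a local bulk operator as a smeared boundary operator and which extends to the graviton \cite{KLRS}. The action is Einstein's when the 't Hooft coupling $\lambda$ is infinite. At large but finite $\lambda$ it acquires an infinite series of higher derivative terms, and one would like to read these off from the CFT.

Roy and Sarkar \cite{RS} took up this problem at the first subleading order. They argued that the isomorphism between the graviton and the stress tensor forces the corrections to be of Lovelock type \cite{Lovelock}, and they expressed the Gauss-Bonnet coefficient through the $\lambda$ dependence of the two-point function. Higher orders were left open.

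The map from bulk couplings to two- and three-point functions is known for Gauss-Bonnet and Lovelock gravity \cite{Buchel,CE}, and for much larger classes of curvature corrections \cite{MPS,SenSinha,ChenLu}. These correlators contain at most three numbers, so they fix at most three combinations of couplings. Local four-graviton amplitudes have been classified in flat space \cite{Chowdhury}. A one-to-one match between bulk vertices and boundary correlators was found for scalar four-point functions in \cite{HPPS}, and for operators with spin it is supported by the counting of tensor structures \cite{CPPR,KSD}. Brustein and Medved \cite{BM} suggested that correlators with more and more points should distinguish successive Lovelock terms. To our knowledge, it has not been shown that the correlators determine the whole action, and there has been no CFT criterion for that action to be Lovelock.

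We establish three results. They hold at tree level, in every $d\ge3$, for actions with any number of curvatures and covariant derivatives.
\begin{itemize}
\item Two actions have the same stress tensor correlators at separated points if and only if they are related by field redefinitions and total derivatives. The couplings are recovered one multiplicity at a time by equation (\ref{recon}).
\item An action is equivalent to Lovelock gravity if and only if its correlators obey the bound (\ref{bound}). This is a boundary counterpart of Lovelock's theorem. It replaces the counting of degrees of freedom in \cite{RS}, which is not sufficient.
\item When the bound holds, all the Lovelock couplings are given by the closed formula (\ref{closed}).
\end{itemize}

Our main tool is the total energy singularity of momentum space correlators, whose residue is a flat space amplitude \cite{MP,Raju}. Its order follows from power counting \cite{Pajer}, and it has been analyzed in detail for three stress tensors \cite{FLM,LM}. Three obstacles separate this tool from the results above. A nontrivial vertex can have a vanishing amplitude, correlators at separated points leave contact terms undetermined, and exchange diagrams contribute to the same singularity as the couplings we want. We deal with each in turn.

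The paper is organized as follows. Section \ref{sec:action} brings the bulk action to a normal form, and section \ref{sec:corr} sets up its correlators. In section \ref{sec:recon} we reconstruct the couplings. Section \ref{sec:lov} derives the Lovelock criterion and the closed formula, and returns to the Gauss-Bonnet term and the smearing function. We conclude in section \ref{sec:concl}. Two appendices prove the algebraic and analytic facts used in the text.

\section{Gravity action to all orders in $\lambda^{-1}$}\label{sec:action}

We work in Euclidean signature, put $D=d+1\ge4$, and take the AdS radius as the unit of length. Let $\epsilon\sim l_s^2$ be the inverse power of $\lambda$ that controls the corrections. The actions we consider are
\begin{equation}\label{general}
I=-\frac{1}{16\pi G_N}\int d^Dx\sqrt g\,\Big(\cR+d(d-1)+\sum_{r\ge1}\epsilon^rL_r\Big).
\end{equation}
Each $L_r$ is a finite linear combination of complete metric contractions of Riemann tensors and their covariant derivatives, a constant being allowed. All statements are made order by order in $\epsilon$. We use two standard principles.
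\begin{itemize}
\item The generating functional $W[\gamma]$ is minus the renormalized action of the regular solution with boundary metric $\gamma$, and $\delta W=\frac12\int\sqrt\gamma\,T^{ij}\delta\gamma_{ij}$. In Fefferman-Graham gauge,
\[
ds^2=z^{-2}\big[dz^2+(\gamma+\dots+z^d\gamma_{(d)}+\dots)_{ij}dx^idx^j\big],
\]
the first coefficient that is not local in $\gamma$ is the traceless part of $\gamma_{(d)}$. By dimensional analysis it enters $T_{ij}$ linearly, with a constant fixed by the linearized theory \cite{dHSS,SenSinha}. If the linearized theory is Einstein's with Newton constant $G$, then
\begin{equation}\label{dict}
T_{ij}=\frac{d}{16\pi G}\,\gamma_{(d)ij}+\text{local},\qquad
C_T=\frac{\Gamma(d+2)}{8\pi^{d/2+1}(d-1)\Gamma(d/2)\,G}.
\end{equation}
\item Two actions are \emph{equivalent} if they differ by divergences of covariant vectors, by the Euler density, and by a redefinition $g\to g+\sum_{r\ge1}\epsilon^rX_r(g)$ with $X_r$ covariant. Constant rescalings of $g$ are included, and they keep the AdS radius equal to one. Equivalent actions give the same $W$ up to a local functional of $\gamma$. Indeed, their on-shell values differ by covariant boundary terms, whose finite parts are scalars of dimension $d$ and so cannot contain the traceless part of $\gamma_{(d)}$.
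\end{itemize}

\subsection{A normal form for the bulk action}\label{sec:normal}

Two kinds of terms will be needed. The first kind is built from
$\cF^{ab}_{cd}=\cR^{ab}{}_{cd}+\delta^a_c\delta^b_d-\delta^a_d\delta^b_c$, which vanishes on AdS. For $1\le k\le d/2$ define
\begin{equation}
(\cH_k)^a_b=-\frac{1}{2^{k+1}}\,\delta^{a\,a_1\dots a_{2k}}_{b\,b_1\dots b_{2k}}\,
\cF^{b_1b_2}_{a_1a_2}\cdots\cF^{b_{2k-1}b_{2k}}_{a_{2k-1}a_{2k}},
\end{equation}
where $\delta$ is the determinant of Kronecker symbols. This is the $k$-th Lovelock tensor plus lower ones. Hence $\delta\int\sqrt g\,\cL_k=-\int\sqrt g\,\cH_k^{ab}\delta g_{ab}$ for a combination $\cL_k$ of Lovelock densities, with $\cL_1=\cR+d(d-1)$. The $\cL_k$, the constant and the Euler density span all Lovelock densities. Since $\cH_k$ starts at order $k$ in the metric perturbation, we say that $\cL_k$ has $k+1$ legs.

The second kind is built from the Weyl tensor $C$. An \emph{$(n,m)$ vertex} is a combination of contractions of $n$ factors $\nabla^jC$ with $m$ derivatives in total, counting two for each $C$. Thus $m\ge2n$, and the vertex has $n$ legs. Its \emph{amplitude} is its multilinear part in flat space, evaluated on $n$ complex waves
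\begin{equation}\label{waves}
h_{ab}=e_ae_b\,e^{ip\cdot x},\qquad C_{abcd}=\tfrac12f_{ab}f_{cd}\,e^{ip\cdot x},\qquad f_{ab}=p_ae_b-p_be_a,
\end{equation}
with $p_i^2=p_i\cdot e_i=e_i^2=0$ and $\sum p_i=0$. For each $n\ge3$ and each $m$, choose vertices $\cO_\nu$ whose amplitudes $A_\nu$ form a basis of all such amplitudes. Appendix \ref{app:alg} proves that very little is lost in passing to amplitudes.

\medskip\noindent{\bf Lemma.} {\it Let $n\ge3$, and suppose that an $(n,m)$ vertex has zero amplitude. Then, on flat linearized solutions, either it is the divergence of a vector made of $n$ Weyl tensors and their derivatives, or $m=2n\le D$ and it is a multiple of the Lovelock contraction $\delta^{a_1\dots a_{2n}}_{b_1\dots b_{2n}}C^{b_1b_2}{}_{a_1a_2}\cdots C^{b_{2n-1}b_{2n}}{}_{a_{2n-1}a_{2n}}$.}
\medskip

We now show that every action (\ref{general}) is equivalent to one in the \emph{normal form}
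\begin{equation}\label{normal}
I=-\frac1{16\pi G}\int d^Dx\sqrt g\,\Big(\cL_1+\sum_{2\le k\le d/2}c_k\cL_k+\sum_\nu b_\nu\cO_\nu\Big),
\end{equation}
where $G$, $c_k$ and $b_\nu$ are series in $\epsilon$, with finitely many couplings at each order.

A term $X^{ab}(\cH_1)_{ab}$ at order $\epsilon^r$ is removed by a redefinition that otherwise affects only higher orders. After integrating by parts we may therefore put $\cR_{ab}=-d\,g_{ab}$ in $L_r$, which leaves a sum of $(n,m)$ vertices. On an Einstein space $\nabla^jC$ obeys the flat space symmetry and trace identities up to commutators of derivatives. A commutator either adds a Weyl tensor at fixed $m$, or lowers $m$ by two. So a flat space identity between vertices holds covariantly up to vertices with the same $m$ and larger $n$, or with smaller $m$. We treat the vertices in this order, and the process ends because $2n\le m$.
\begin{itemize}
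\item For $n\ge3$, subtract the combination of the $\cO_\nu$ with the same amplitude. By the lemma the remainder is a divergence or a Lovelock contraction. The latter is a combination of Lovelock densities, since $C=\cF$ on shell.
\item For $n=2$, the tensors $\partial^jC$ form inequivalent irreducible representations of $O(D)$, so the only vertices are $\partial^jC\cdot\partial^jC$. These are divergences for $j\ge1$, because $\Box C=0$. For $j=0$ we get the Lovelock contraction.
\item There are no scalars with $n=1$, and a constant equals a multiple of $\cL_1$ on shell, where $\cL_1=-2d$.
\end{itemize}
Absorbing the coefficient of $\cL_1$ into $G$ gives (\ref{normal}).

The Lovelock terms have amplitudes of their own. Inserting (\ref{waves}) in $\cH_k$ and contracting with arbitrary vectors $x,y$ gives, for the multilinear part in flat space,
\begin{equation}\label{det}
x\cdot\cH_k[h_1,\dots,h_k]\cdot y=-\frac{k!}{2}\det\big\langle x,p_1,e_1,\dots,p_k,e_k\,\big|\,y,p_1,e_1,\dots,p_k,e_k\big\rangle .
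\end{equation}
The bracket is the matrix of inner products of the two lists. The $n$-point amplitude $-h_n\cdot\cH_{n-1}$ of $\cL_{n-1}$ is therefore $\frac12(n-1)!$ times the Gram determinant of $p_1,e_1,\dots,p_{n-1},e_{n-1},e_n$. It has $m=2n-2$ derivatives, fewer than any Weyl vertex with $n$ legs.

To see that it is nonzero, let $3\le n\le d/2+1$ and take $p_1,\dots,p_{n-1}$ linearly independent. Define \emph{cyclic polarizations} by
\begin{equation}\label{cyclic}
e_i\cdot e_j=0,\qquad e_i\cdot p_j=\delta_{j,i+1}\qquad(i,j\in\mathbb Z_{n-1}),\qquad e_n=u+w.
\end{equation}
The first two conditions make the span of the $p_i,e_i$ with $i<n$ a nondegenerate space of dimension $2n-2<D$, and Witt's extension theorem provides such $e_i$. In the last condition, $u$ is a unit vector orthogonal to this span, and $w$ lies in the span, with $w\cdot p_n=0$ and $w^2=-1$. Such a $w$ exists because a hyperplane in the span is too large to be totally null. The Gram determinant is then $(-1)^{n-1}$, so that
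\begin{equation}\label{Acyc}
A_{\cL_{n-1}}=\tfrac12(-1)^{n-1}(n-1)!\,.
\end{equation}
It follows that the amplitudes of all the $n$-leg terms in (\ref{normal}) are linearly independent.

\section{Stress tensor correlators beyond (super)gravity}\label{sec:corr}

Let $\cT_n$ be the part of $W$ that is multilinear in $n$ transverse traceless sources $e_ie_i\,e^{ik_i\cdot x}$, with $(2\pi)^d\delta(\sum k_i)$ removed. For $I\subset\{1,\dots,n\}$ write
\[
k_I=\sum_{i\in I}k_i,\qquad E_I=\sqrt{k_I^2},\qquad E=E_1+\dots+E_n .
\]
Expand the solution as $g=g_{\rm AdS}+\sum_Ih_I$, where $h_I$ is multilinear in the sources in $I$. We use de Donder gauge, and components in the orthonormal frame of AdS.

The linearized equation of (\ref{normal}) is exactly Einstein's, so $h_i=e_ie_i\,\varphi(E_iz)\,e^{ik_i\cdot x}$ with
\begin{equation}\label{mode}
\varphi(y)=\frac{2(y/2)^{d/2}K_{d/2}(y)}{\Gamma(d/2)}
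=\frac{\sqrt\pi}{\Gamma(d/2)}\Big(\frac y2\Big)^{\frac{d-1}2}e^{-y}\,\big(1+O(1/y)\big).
\end{equation}
The higher terms obey $\cH_1^{\rm lin}h_I+S_I=0$. Here $S_I$ is a sum of products of the $h_J$ and their derivatives, over partitions of $I$ into at least two sets $J$.

On transverse traceless components, $\cH_1^{\rm lin}=-\frac12(z^{d+1}\partial_zz^{1-d}\partial_z-z^2k^2)$. Green's identity with $\varphi$ gives the $z^d$ coefficient of $h_{\{1,\dots,n-1\}}$, and (\ref{dict}) then yields, for $n\ge3$,
\begin{equation}\label{master}
\cT_n=-\frac1{16\pi G}\;{\rm f.p.}\!\int_0^\infty\frac{dz}{z^{d+1}}\;h_n\cdot S_{\{1,\dots,n-1\}}+B_n .
\end{equation}
The finite part is taken at $z=0$. The term $B_n$ collects polynomials in the momenta and terms built from the near-boundary expansions of the $h_J$ with $|J|\le n-2$. The latter come from the passage to Fefferman-Graham gauge and from the factors of $\gamma$ in $\delta W$.

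Up to polynomials, $\cT_n$ therefore depends only on $G$ and on the couplings with at most $n$ legs. The $n$-leg couplings enter linearly, through contact diagrams made of the modes (\ref{mode}).

\subsection{Defining the total energy limit}\label{sec:limit}

We continue to complex momenta for which no $k_I^2$, with $I$ proper and nonempty, lies in $(-\infty,0]$. We take ${\rm Re}\,E_I>0$. Scaling the imaginary parts of the $k_i$ to zero stays inside this domain, so the domain is connected to real momenta.

The vectors $p_i=(k_i,iE_i)$ are null, and they sum to zero when $E=0$. Any polarization $e_i$ can be made tangent to the boundary by adding a multiple of $p_i$, which leaves $f_i$ unchanged. Call a configuration with $E=0$ \emph{admissible} if
\begin{itemize}
\item the $E_i$ are nonzero and purely imaginary,
\item no two of the $k_i$ are proportional,
\item $k_I^2\notin(-\infty,0]$ for $2\le|I|\le n-2$.
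\end{itemize}
We approach such a point along a smooth path of momenta and polarizations with $E_i(t)=E_i(0)+t/n$, so that $E=t\to0^+$. Appendix \ref{app:kin} shows that these paths exist and that admissible points are plentiful. In particular, a nonzero amplitude is nonzero at some admissible point, and there are admissible points with $p_1,\dots,p_{n-1}$ independent whenever $n\le d/2+1$.

Consider the contact diagram of an $n$-leg term with $m$ derivatives and amplitude $A$. The region $z\le1$ in (\ref{master}) stays bounded as $t\to0$. At large $z$, a derivative acting on $h_i$ gives $izp_i+O(1)$, and the exponentials combine into $e^{-Ez}$. The diagram is therefore
\begin{equation}\label{contact}
\frac{\cN_n}{16\pi G}\,\frac{\Gamma(\sigma)}{E^\sigma}\,\big(A+o(1)\big),\qquad
\sigma=m+\frac{n(d-1)}2-d,\qquad
\cN_n=\prod_{i=1}^n\frac{\sqrt\pi}{\Gamma(d/2)}\Big(\frac{E_i}2\Big)^{\frac{d-1}2}.
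\end{equation}
For $\cL_{n-1}$ the exponent is
\begin{equation}
\sigma_n=\frac{n(d+3)}2-d-2,
\end{equation}
and for every $\cO_\nu$ with $n$ legs it is at least $\sigma_n+2$. At $n=3$, $m=2,4,6$ these are the exponents found in \cite{FLM}.

\section{Bulk couplings from CFT stress tensor correlators}\label{sec:recon}

We can now prove the first result.

\medskip\noindent{\it Two normal forms have the same stress tensor correlators with at most $n$ points, at separated points, if and only if they have the same $G$ and the same couplings with at most $n$ legs.}
\medskip

The ``if'' direction follows from section \ref{sec:corr}, since the traces and divergences of correlators vanish at separated points. For the converse we use induction on $n$. The two-point function fixes $G$ by (\ref{dict}).

Suppose that the couplings with fewer than $n$ legs agree, and that those with $n$ legs do not. At the first order in $\epsilon$ where they differ, the difference $\Delta\cT_n$ is a polynomial plus a finite sum of contact diagrams. Let $m$ be the largest number of derivatives that occurs. By linear independence the amplitude $A$ of the terms with $m$ derivatives is nonzero, and we choose an admissible point where $A\ne0$. By (\ref{contact}), $\Delta\cT_n$ has a singularity $E^{-\sigma}$ there.

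It remains to show that this singularity cannot be produced by terms in which only some of the points coincide. Take the polarization tensors to be $(k_i^2)^2\,\Pi(k_i)s_i$, where $\Pi$ is the transverse traceless projector and the $s_i$ are constant tensors. They are polynomial in $k_i$, so in position space they act as differential operators and do not enlarge supports. If the correlators agreed at separated points, the Fourier transform of $\Delta\cT_n$ would then be a tempered distribution supported on the union of the diagonals $x_i=x_j$.

Such a distribution has finite order. For any fixed real vector $v$, it is annihilated by a sufficiently high power $\ell$ of $\prod_{i<j}v\cdot(x_i-x_j)$. In momentum space this says
\begin{equation}\label{kill}
\mathcal D^\ell\,\Delta\cT_n=0,\qquad
\mathcal D=\prod_{i<j}v\cdot\Big(\frac{\partial}{\partial k_i}-\frac{\partial}{\partial k_j}\Big),
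\end{equation}
first for real momenta and then, by analyticity, throughout the domain of section \ref{sec:limit}.

Now apply $\mathcal D^\ell$ under the integral sign. The highest power of $z$ arises when every derivative acts on $e^{-Ez}$. Up to a nonzero constant, the leading singularity is multiplied by
\[
\prod_{i<j}\Big[\frac1E\;v\cdot\Big(\frac{k_i}{E_i}-\frac{k_j}{E_j}\Big)\Big]^\ell .
\]
No two $k_i$ are proportional, so this is nonzero for generic $v$. This contradicts (\ref{kill}) and completes the induction.

In particular the normal form of an action is unique, and \emph{two actions of the form (\ref{general}) have the same correlators at separated points if and only if they are equivalent}.

The proof is constructive. Once the couplings with fewer than $n$ legs are known, subtract from $\cT_n$ the diagrams that they generate, and call the remainder $\cT'_n$. At each order in $\epsilon$, its strongest singularity determines $m$ through (\ref{contact}), and
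\begin{equation}\label{recon}
\sum_{\nu\in(n,m)}b_\nu A_\nu=\frac{16\pi G}{\Gamma(\sigma)}\,\lim_{E\to0}\frac{E^\sigma\,\cT'_n}{\cN_n}.
\end{equation}
This is a finite linear system with a unique solution for the $b_\nu$. We subtract the corresponding contact diagrams and repeat with smaller $m$. The last step, $m=2n-2$, gives $c_{n-1}$ in the same way.

\section{A CFT criterion for Lovelock corrections}\label{sec:lov}

The second result involves no subtraction and no reference to a bulk action on the CFT side.

\medskip\noindent{\it An action (\ref{general}) is equivalent to a Lovelock action if and only if, for every $n\ge3$, at every admissible point and every order in $\epsilon$,}
\begin{equation}\label{bound}
\cT_n=O\big(E^{-\sigma_n}\big),\qquad\sigma_n=\frac{n(d+3)}2-d-2 .
\end{equation}

Suppose first that the action is Lovelock, so that all $b_\nu$ vanish. We have to bound every exchange diagram. Put $\kappa=(d+3)/2$, and let $K$ denote constants independent of $t$. We claim that for $z\ge1$ and $1\le|J|\le n-2$,
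\begin{equation}\label{hbound}
|h_J|+|\partial_zh_J|+|\partial_z^2h_J|\le K\,z^{\kappa|J|-2}\,e^{-|J|tz/n}.
\end{equation}
For $|J|=1$ this follows from (\ref{mode}). Assume it for all proper subsets of $I$. The Lovelock equations are of second order, so each factor $h_J$ in $S_I$ carries at most two derivatives, which cost at most $z^2$. Hence
\begin{equation}\label{Sbound}
|S_I|\le K\,z^{\kappa|I|}\,e^{-|I|tz/n}.
\end{equation}
For $2\le|I|\le n-2$, admissibility keeps ${\rm Re}\,E_I$ away from zero. Appendix \ref{app:rad} shows that solving for $h_I$ then gains a factor $z^{-2}$, which proves (\ref{hbound}). It also shows that $B_n$ and the region $z\le1$ in (\ref{master}) stay bounded. By (\ref{mode}) and (\ref{Sbound}), the remaining integrand is at most
\[
K\,z^{-d-1}\,z^{\kappa-2}\,z^{\kappa(n-1)}\,e^{-tz}=K\,z^{\sigma_n-1}e^{-tz},
\]
and (\ref{bound}) follows.

Conversely, suppose that some $b_\nu$ is nonzero, and let $n$ be the smallest number of legs for which this happens. Up to a polynomial, $\cT_n$ is the correlator of a Lovelock theory plus the contact diagrams of the $n$-leg Weyl vertices. The first part obeys (\ref{bound}). By (\ref{contact}), the second has a singularity of order at least $\sigma_n+2$ at some admissible point and some order in $\epsilon$. So the bound fails.

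As an example, take $\cL_1+\epsilon\,C_{ab}{}^{cd}C_{cd}{}^{ef}C_{ef}{}^{ab}$. The amplitude of the correction is proportional to $[(e_1\cdot p_2)(e_2\cdot p_3)(e_3\cdot p_1)]^2$, which is nonzero for every $d\ge3$. This theory has Einstein's linearized equation, and hence the same isomorphism between graviton and stress tensor. Yet it violates (\ref{bound}) at $n=3$, so no redefinition makes it Lovelock. Other non-Lovelock theories with Einstein's spectrum are well known \cite{MPS,BC}.

\subsection{CFT induced Lovelock couplings in closed form}

In a Lovelock theory the bound (\ref{bound}) is in general saturated by exchange diagrams as well as by the contact diagram. We now show that the cyclic polarizations (\ref{cyclic}) remove all the exchange diagrams from the leading singularity.

Let $3\le n\le d/2+1$, and choose an admissible point with $p_1,\dots,p_{n-1}$ independent. Let $I$ be a proper subset of $\mathbb Z_{n-1}$ with $k\ge2$ elements. There is an $i\in I$ with $i-1\notin I$. By (\ref{cyclic}), the $k+1$ vectors $p_i$ and $e_j$, $j\in I$, are null and mutually orthogonal. The matrix in (\ref{det}) thus has size $2k+1$ and contains a vanishing block of size $(k+1)\times(k+1)$. Its determinant is zero for all $x$ and $y$:
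\begin{equation}\label{vanish}
\cH_k\big[h_j,\ j\in I\big]=0\qquad\text{in flat space, at }t=0.
\end{equation}

It follows that for $2\le|I|\le n-2$ the bounds on $S_I$ and $h_I$ improve by a factor $t+1/z$. We argue by induction on $|I|$, and there are three kinds of terms in $S_I$.
\begin{itemize}
\item A term containing some $h_J$ with $|J|\ge2$ inherits the factor from $h_J$.
\item A product of $|I|$ external modes with fewer than $2|I|$ derivatives is suppressed by $1/z$.
\item Products of $|I|$ external modes with $2|I|$ derivatives come only from $c_{|I|}\cH_{|I|}$. Their leading coefficient at large $z$ is $O(t)$ by (\ref{vanish}).
\end{itemize}
The estimate of appendix \ref{app:rad} passes the factor from $S_I$ to $h_I$.

For $I=\{1,\dots,n-1\}$ the first two statements still hold, so those terms contribute $O(t^{1-\sigma_n})$ to (\ref{master}). Only the contact diagram of $\cL_{n-1}$ survives at order $t^{-\sigma_n}$. Combining (\ref{Acyc}) with (\ref{contact}) gives the third result,
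\begin{equation}\label{closed}
\boxed{\;c_{n-1}=\frac{(-1)^{n-1}\,32\pi G}{(n-1)!\;\Gamma(\sigma_n)}\;
\lim_{E\to0}\frac{E^{\sigma_n}\,\cT_n}{\cN_n}\bigg|_{\rm cyclic}\;},\qquad 3\le n\le\frac d2+1 .
\end{equation}
Since $G$ is given by $C_T$ in (\ref{dict}), the right hand side is boundary data. The formula covers every Lovelock coupling in every dimension. Its derivation never expands in the $c_k$, so it also holds at finite coupling.

\subsection{The Gauss-Bonnet term and the smearing function}

Take Einstein gravity with a Gauss-Bonnet term of coefficient $\alpha_1$, and tune the cosmological constant so that the AdS radius is one, as in \cite{RS}. The field equation is $[1-2(d-2)(d-3)\alpha_1]\cH_1+\alpha_1\cH_2=0$, so that
\begin{equation}\label{GB}
\frac1G=\frac{1-2(d-2)(d-3)\alpha_1}{G_N},\qquad
\alpha_1=\frac{c_2}{1+2(d-2)(d-3)\,c_2}.
\end{equation}
The two-point function measures only $G$, and at fixed $G$ the coupling $c_2$ is arbitrary. A relation between $\alpha_1$ and $C_T$ alone needs the additional assumption of \cite{RS} that $G_N$ is independent of $\lambda$.\footnote{Under that assumption (\ref{dict}) and (\ref{GB}) give $C_T\propto1-2(d-2)(d-3)\alpha_1$, in agreement with \cite{Buchel}. The inverse factor appears in \cite{RS}. It is the scaling of the graviton propagator, whereas each stress tensor carries a further factor $1/G$.} The case $n=3$ of (\ref{closed}) fixes $\alpha_1$ without this assumption, as does the energy flux parameter $t_2$ of \cite{Buchel}.

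Finally, the linearized equation of (\ref{normal}) receives no corrections. In this field frame, the Lorentzian smearing formula of \cite{KLRS} in holographic gauge therefore holds to all orders in $\epsilon$:
\begin{equation}
h_{ij}(x^0,{\bf x},z)=\frac{16\pi G}{d\,{\rm vol}(B^d)}\int_{\tau^2+|{\bf y}|^2<z^2}d\tau\,d^{d-1}y\;T_{ij}(x^0+\tau,{\bf x}+i{\bf y})+O(T^2).
\end{equation}
Here $B^d$ is the unit ball and $h_{ij}$ are orthonormal components. At linear order the map depends on $\lambda$ only through $C_T$. A coupling with $n$ legs first enters the field equation, and hence the map, at order $T^{n-1}$.

\section{Conclusion and Outlook}\label{sec:concl}

We have shown that the stress tensor correlators of a planar CFT fix its bulk gravity action to all orders in $1/\lambda$, with no ambiguity beyond field redefinitions and total derivatives. Lovelock gravity is singled out by the strength of the total energy singularities, and its couplings are the residues (\ref{closed}).

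We assumed that the correlators come from an action of the form (\ref{general}). We have not addressed which CFTs have such a dual, or which values of the couplings are allowed by causality \cite{CEMZ}. Light matter fields, parity-odd terms and $1/N$ corrections also lie outside our analysis. At tree level the natural next step is to find the analogue of the lemma for these additional fields and terms, since the argument of section \ref{sec:recon} uses little else.

\appendix

\section{Weyl tensor vertices with vanishing amplitude}\label{app:alg}

Here we prove the lemma of section \ref{sec:normal}. Treating operators as modules over a ring of momenta follows \cite{HLMM}, and the Weyl module was used to count gravitational operators in \cite{RSW}. Vertices of Lovelock type are familiar exceptional classes in BRST analyses of flat space gravity \cite{BDGH}. The local cohomology argument in the last step is a standard device of commutative algebra \cite{Eisenbud,EHU}.

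Let $V=\mathbb C^D$, let $\cC\subset V$ be the null cone, and let $Q$ be the corresponding projective quadric. Graviton polarizations form a self-dual vector bundle $\cP$ on $Q$. In de Donder gauge it is the middle cohomology of
\begin{equation}\label{monad}
V\otimes\cO(-1)\longrightarrow S^2V\otimes\cO\longrightarrow V\otimes\cO(1),
\qquad\xi\mapsto p\xi+\xi p,\qquad h\mapsto h\cdot p-\tfrac12p\,{\rm tr}\,h .
\end{equation}
The first map is injective and the second is surjective.

Put $\bW=\bigoplus_mH^0(Q,\cP(m))$. By the Borel-Weil theorem its degree $m$ part vanishes for $m<2$. For $m\ge2$ it is the irreducible traceless representation of $O(D)$ with Young diagram $[m,2]$, which is the space of components of $\partial^{m-2}C$. Multiplication by $p$ is differentiation.

The $(n,m)$ vertices on flat linearized solutions are thus the $O(D)\times S_n$ invariants of degree $m$ in $M=\bW^{\otimes n}$. Divergences are the elements of $PM$, where $P^a=\sum_ip_i^a$. Averaging over the group makes the corresponding current covariant. Set $\overline M=M/PM$, and write $H^q_\fm$ for local cohomology at the origin of momentum space.

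\subsection{One graviton}

We have $H^q_\fm(\bW)=0$ for $q\le1$. For $q\ge2$, the degree $m$ part of $H^q_\fm(\bW)$ is $H^{q-1}(Q,\cP(m))$. A line bundle $\cO(l)$ on $Q$ has only $H^0$ and $H^{D-2}$, and the latter requires $l\le2-D$. By (\ref{monad}), there are two contributions to $H^i(Q,\cP(m))$ with $i\ge1$.
\begin{itemize}
\item The top cohomology of the first two terms contributes for $i=D-3$ and $i=D-2$ respectively. In both cases it requires $m\le-i$.
\item For $i=1$ there is the cokernel of the second map on global sections. Trace reversal is invertible, so we may replace this map by $h\mapsto h\cdot p$. The cokernel is $V$ for $m=-1$, and $(V\otimes V)/S^2V=\Lambda^2V$ for $m=0$. It vanishes for $m\ge1$, because $t_{a,bc}p^bp^c$ is the image of $h_{ab}=(t_{a,bc}+t_{b,ac}-t_{c,ab})p^c$.
\end{itemize}
Hence $H^q_\fm(\bW)$ lives in degrees $m\le2-q$. Equality occurs only for $q=2$, where the space is $\Lambda^2V$. The K\"unneth formula then gives
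\begin{equation}\label{kunneth}
H^q_\fm(M)\ \text{lives in degrees}\le2n-q,\ \text{with equality only for $q=2n$, where it is }(\Lambda^2V)^{\otimes n}.
\end{equation}

\subsection{Away from zero momentum}

Let $\cK$ be the Koszul complex of the $P^a$ on $M$. Its terms are $\cK_j=\Lambda^jV\otimes M$, with $\Lambda^jV$ in degree $j$, and $H_0(\cK)=\overline M$.

Localize at a point where one momentum, say $p_n$, is nonzero. There the last factor of $M$ is free over $\mathbb C[p_n]/(p_n^2)$, and the $P^a$ can be used to eliminate $p_n$. So $\cK$ is locally quasi-isomorphic to a sum of copies of
\[
M'\xrightarrow{\ F\ }M',\qquad M'=\bW^{\otimes(n-1)},\qquad F=(p_1+\dots+p_{n-1})^2 .
\]
The module $M'$ is the space of all sections of a vector bundle on the smooth irreducible variety $(\cC\setminus0)^{n-1}$. Since $n\ge3$, the function $F$ is nonzero, and multiplication by it is injective.

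Moreover $dF\ne0$ on $F=0$ unless all the momenta are proportional, and that locus is nowhere dense in $F=0$ (see appendix \ref{app:kin}). A section that vanishes at the general points of $F=0$ is therefore divisible by $F$ in $M'$. We draw two conclusions:
\begin{itemize}
\item the homology $H_j(\cK)$ with $j>0$ is supported at the origin;
\item an element with zero amplitude vanishes in $\overline M$ away from the origin, so its class lies in $H^0_\fm(\overline M)$.
\end{itemize}

\subsection{At zero momentum}

Consider the two spectral sequences for the local hypercohomology of $\cK$. The first has terms $H^q_\fm(H_j(\cK))$, which vanish when both $q$ and $j$ are positive. So the hypercohomology in cohomological degree zero is $H^0_\fm(\overline M)$. The second shows that this space is filtered by subquotients of
\[
H^q_\fm(\cK_q)=\Lambda^qV\otimes H^q_\fm(M).
\]
By (\ref{kunneth}), $H^0_\fm(\overline M)$ vanishes in degrees $m>2n$. A vertex with zero amplitude and $m>2n$ is thus a divergence.

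In degree $m=2n$, where $\overline M=M$, the space $H^0_\fm(\overline M)$ is a subquotient of $\Lambda^{2n}V\otimes(\Lambda^2V)^{\otimes n}$. In an $O(D)$ invariant of this space, each of the $2n$ antisymmetric indices must be contracted with one of the other $2n$ indices. There is therefore one invariant if $2n\le D$, and none otherwise.

For $2n\le D$, the Lovelock contraction evaluated on (\ref{waves}) is proportional to the Gram determinant of $p_1,e_1,\dots,p_n,e_n$. This is nonzero for unconstrained momenta and zero when $\sum p_i=0$. It therefore spans the invariants, which proves the lemma.

\section{Results used in the total energy limit}

\subsection{Admissible kinematics}\label{app:kin}

Let $X_n$ be the variety of $n$ null momenta with zero sum. We show that every nonempty Zariski open subset $U\subset X_n$ that is invariant under $O(D,\mathbb C)$ contains an admissible point.

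The variety $X_n$ is the hypersurface $F=0$ in the irreducible variety $\cC^{n-1}$, so each of its components has codimension one. The loci where two of $p_1,\dots,p_{n-1}$ are proportional, or where a partial sum of them vanishes, have codimension at least $D-2\ge2$. By permutation symmetry, the points of $X_n$ with pairwise non-proportional momenta and no vanishing proper partial sum are dense.

Take such a point of $U$. A generic rotation makes the $E_i$ and the $k_I$ nonzero and the $k_i$ pairwise non-proportional, since the radial direction need only avoid finitely many proper subspaces. Let $U'\subset U$ be the open set where these conditions hold.

On the space $\sum k_i=0$, a relation $\sum a_i\,d(k_i^2)=0$ requires all the vectors $a_ik_i$ to be equal. At a point of $U'$ this forces $a_i=0$. So $E_1,\dots,E_n$ are part of a local coordinate system, which provides the paths of section \ref{sec:limit}. It also shows that the image of $U'$ in the hyperplane $\sum E_i=0$ has interior points. By Chevalley's theorem the image contains a Zariski open set, and hence a point with all $E_i$ purely imaginary.

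Now fix these $E_i$, and let $2\le|I|\le n-2$. A relation $a\,d(k_I^2)+\sum a_i\,d(k_i^2)=0$ requires the vectors $a_ik_i$ for $i\notin I$ and $ak_I+a_ik_i$ for $i\in I$ all to be equal. Two indices outside $I$ show that their common value is zero, and two indices inside $I$ then give $a=0$. So each $k_I^2$ is locally nonconstant at fixed $E_i$. A small displacement within $U'$ makes all of them non-real, and the point is admissible.

The two cases needed in the text are the set where a given nonzero amplitude does not vanish, and the set where $p_1,\dots,p_{n-1}$ are independent. The latter is nonempty for $n\le d/2+1$, as it contains configurations of mutually orthogonal null vectors.

\subsection{The radial equation}\label{app:rad}

In de Donder gauge the equation for $h_I$ has the form
\begin{equation}\label{ode}
\big[-z^2\partial_z^2+(d-1)z\partial_z+z^2E_I^2+z\,Y(k_I)+Y'\big]h_I=\widetilde S_I .
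\end{equation}
The matrices $Y$ and $Y'$ are independent of $z$, with $Y$ linear in $k_I$, and $\widetilde S_I$ is a multiple of the trace reverse of $S_I$. The source vanishes at $z=0$, because a constant boundary metric gives an exact AdS solution.

For real $k_I$, equation (\ref{ode}) has a unique solution that vanishes at $z=0$ and does not grow exponentially. This is the invertibility of the gauge-fixed linearized Einstein operator on hyperbolic space \cite{GL}. After a complex rotation of $k_I$, the operator depends only on $E_Iz$. Its decaying solutions continue to decay throughout $|\arg E_Iz|<\pi/2$, so unique solvability persists for ${\rm Re}\,E_I>0$.

Along our paths ${\rm Re}\,E_I\ge\mu>0$ for $2\le|I|\le n-2$. The propagator then decays exponentially, uniformly in $t$, while the sources grow at most like a power. By induction on $|I|$, the $h_I$ and their near-boundary expansions are continuous at $t=0$. This bounds $B_n$ and the region $z\le1$ in (\ref{master}).

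For large $z$, suppose that
\[
|S_I|\le K\omega(z),\qquad\omega(z)=(t+1/z)^j\,z^\beta e^{-\eta z},\qquad j\in\{0,1\},\quad0\le\eta<\mu/2 .
\]
Dividing (\ref{ode}) by $z^2$ gives $-\partial_z^2+E_I^2$ plus terms of order at most one with $O(1/z)$ coefficients. The Green's function $e^{-E_I|z-z'|}/2E_I$ of the leading operator, and its first derivative, preserve bounds of the form $K\omega/z^2$ uniformly in $t$. On $z\ge z_0$, with $z_0$ large and independent of $t$, the $O(1/z)$ terms can therefore be absorbed by a convergent Neumann series. This gives a particular solution with $|h|+|\partial_zh|\le K\omega/z^2$.

The actual solution differs from it by a decaying homogeneous solution, whose coefficient is bounded by continuity at $t=0$. That term is $O(e^{-3\mu z/4})$ and obeys the same bound. The bound on $\partial_z^2h_I$ follows from (\ref{ode}). This is the estimate used in section \ref{sec:lov}.

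\end{document}
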